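\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{nota}{Notations}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Sym}{\mathrm{Sym}}

\numberwithin{equation}{section}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

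\begin{document}
\title[The cohomology of $BPU_n$ for cube-free $n$]{The integral cohomology groups of $BPU_n$\\ for cube-free $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55R35, 55R40, 55T20, 13A50, 05E05}
\keywords{classifying spaces, projective unitary groups, Eilenberg--Moore spectral sequence, symmetric polynomials, symplectic invariants}

\begin{abstract}
For every prime $p$ and every $n$ divisible by $p^2$ but not by $p^3$, we compute the $p$-primary subgroup of $H^d(BPU_n;\Zz)$ in all degrees $d$. With the simpler case $p^2\nmid n$, treated along the way, this determines the integral cohomology groups of $BPU_n$ for all cube-free $n$. We show that the Eilenberg--Moore spectral sequence used by Toda collapses for these $n$. We also prove Fan's conjecture that, for $p$ odd and any $n$ divisible by $p^2$, the mod $p$ cohomology of $BPU_n$ is not detected by elementary abelian subgroups. The proofs combine the Jordan forms of the translation operators on symmetric polynomials with the invariant theory of $Sp_4(\Ff_p)$.
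\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The projective unitary group $PU_n$ is the quotient of $U_n$ by the circle of scalar matrices. The cohomology of its classifying space $BPU_n$ consists of the characteristic classes of topological Azumaya algebras of degree $n$, and it supplies obstructions in the topological period--index problem \cite{AW14}. The difficulty in computing it lies in the $p$-torsion for the primes $p$ that divide $n$.

Computations in all degrees have been made for special $n$. With Eilenberg--Moore spectral sequences, Kono and Mimura \cite{KM75} and Toda \cite{Tod87} found the mod $2$ cohomology for $n\equiv2\bmod4$, and Toda found it for $n=4$. Fan \cite{Fan24a} went on to determine the ring $H^*(BPU_4;\Zz)$. By methods from algebraic geometry, Vistoli \cite{Vis07} described $H^*(BPU_p;\Zz)$ for every odd prime $p$.

For general $n$ the known computations cover a bounded range of degrees. Gu \cite{Gu21} used the Serre spectral sequence of $BU_n\to BPU_n\to K(\Zz,3)$ to reach degree $10$, and this was extended to degree $11$ in \cite{Fan24b} and to degree $14$ in \cite{FZZZ24}. For odd $p$, after the work in \cite{GZZZ22,ZZ24}, Fan \cite{Fan24b} computed the $p$-torsion in odd degrees up to $2p+13$ and in even degrees up to $4p+8$. That computation expresses the first two differentials through operators on symmetric polynomials.

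To our knowledge, no computation in all degrees has been made for any $n$ divisible by the square of an odd prime. This case is known to behave differently from Vistoli's. Adams conjectured that, for $p$ odd, the mod $p$ cohomology of the classifying space of a connected compact Lie group is detected by elementary abelian $p$-subgroups. This is true for $PU_p$ \cite{VV05}, but Fan \cite{Fan25} found an undetected class for $PU_{p^2}$, and conjectured that there is one whenever $p^2\mid n$. In this paper we compute the $p$-torsion in all degrees when $p^2$ is the exact power of $p$ in $n$, and we prove Fan's conjecture.

\begin{nota}
We fix a prime $p$ and put $k=\Ff_p$. The letter $m$ always denotes a positive integer prime to $p$. For an abelian group $G$ we write $G_{(p)}$ for its localization and ${}_pG$ for its $p$-primary subgroup. The ring of symmetric polynomials in $v_1,\dots,v_n$ is $\Lambda_n^{\Zz}=\Zz[c_1,\dots,c_n]=H^*(BU_n;\Zz)$, and $\Lambda_n=\Lambda_n^{\Zz}\otimes k$. We write $R\{a,b,\dots\}$ for the $R$-module spanned by $a,b,\dots$.
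\end{nota}

The ranks of the groups $H^d(BPU_n;\Zz)$ are the coefficients of
\[b_n(t)=\prod_{i=2}^n(1-t^{2i})^{-1}.\]
Their torsion is killed by $n$, by the transfer for the $\Cc P^{n-1}$-bundle $BU_{n-1}\to BPU_n$. To describe the $p$-torsion for $n=p^2m$, put $\epsilon=2$ if $p$ is odd and $\epsilon=1$ if $p=2$, and let
\begin{gather*}
\phi(t)=\frac{t^3+t^{2p+2}}{(1-t^{2p+2})(1-t^{2p^2-2p})},\qquad
\iota(t)=b_{pm}(t^{p^2})-\frac{b_m(t^{p^4})}{1-t^{2p^4-2p^3}},\\
\Delta(t)=\frac{b_m(t^{p^4})}{(1-t^{\epsilon(p^4-p^3)})(1-t^{\epsilon(p^4-p^2)})}.
\end{gather*}
We also need an auxiliary variable $\sigma$. Put
\begin{gather*}
X=\sigma t^3,\qquad Y_i=\sigma^2t^{2p^i+2},\qquad \Omega=\sigma^{2-2p}t^2,\\
\Sigma_+=\sum_{a,b\geq0}Y_1^aY_2^b,\qquad \Sigma_-=\sigma t\sum_{a,b\geq1}Y_1^{-a}Y_2^{-b}.
\end{gather*}
Let $\Phi=0$ if $p=2$, and for $p$ odd let
\[\Phi=\Omega+\sum_{j=1}^{p-1}\Big(1+\Omega+\frac{Y_1+Y_2}{\sigma t}\Big)Y_3^j+\frac{Y_3^p}{\sigma t}.\]
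For a series $F$ in $\sigma$ and $t$, we define $[F]_+$ by keeping the monomials with a positive exponent of $\sigma$ and then setting $\sigma=1$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $p$ be any prime and $n=p^2m$. Then for all $d\geq0$
\[{}_pH^d(BPU_n;\Zz)\cong(\Zz/p)^{\mu_d}\oplus(\Zz/p^2)^{\mu'_d},\]
where $\sum_d\mu'_dt^d=t^3\Delta(t)$ and
\[
\begin{split}
\sum_d(\mu_d+\mu_d')t^d={}&\phi(t)\iota(t)+\Delta(t)\left(\frac{(1+t^3)(1+t^{2p^2+2p+3})}{(1-t^{2p+2})(1-t^{2p^2+2})}-1\right)\\
&+\Delta(t)\big[(1+X)\,\Phi\,(\Sigma_++\Sigma_-)\big]_+.
\end{split}
\]
\end{thm}

For $n=pm$ the $p$-torsion is a $k$-vector space with Poincar\'e series $\phi(t)b_m(t^{p^2})$. This is part of Vistoli's theorem when $m=1$ and $p$ is odd, and we obtain it for all $m$ in the course of the proof. So all the groups $H^d(BPU_n;\Zz)$ are determined when $n$ is cube-free.

\begin{rem}
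For $n=9$ and $d\leq40$, the nonzero torsion subgroups of $H^d(BPU_9;\Zz)$ are
\[
\begin{array}{c|l}
\Zz/9&d=3\\
\Zz/3&d=8,11,16,19,20,21,23,24,26,28,29,30,31,32,33,34,36,37\\
(\Zz/3)^2&d=27,35,38,40\\
(\Zz/3)^3&d=39
\end{array}
\]
Up to degree $20$ this agrees with \cite[Theorem 1.1]{Fan24b}. The next summand $\Zz/9$ is in degree $111$.
\end{rem}

The additive group $\Ga$ acts on symmetric polynomials by translating all the variables at once. The spectral sequence used by Toda \cite{Tod87} can be written as
\begin{equation}\label{eq:EM}
E_2^{s,2w}=H^s(\Ga,\Lambda_n)_w\Longrightarrow H^{s+2w}(BPU_n;k),
\end{equation}
where $w$ is the polynomial degree. Our second theorem says that, for cube-free $n$, this action accounts for all the cohomology groups.

\begin{thm}\label{thm:collapse}
If $p^3\nmid n$, then \eqref{eq:EM} collapses at $E_2$, and for every $d$ there is an isomorphism of groups
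\[H^d(BPU_n;\Zz)_{(p)}\cong\bigoplus_{s+2w=d}H^s(\Ga,\Lambda_n^{\Zz})_w\otimes\Zz_{(p)}.\]
\end{thm}

Kubrak and Scavia \cite{KS22} constructed a spectral sequence with the same $E_2$ page that converges to the Hodge cohomology of the stack $B\mathrm{PGL}_n$ over $k$. In each degree one has $\dim H_{\mathrm{Hodge}}\geq\dim H_{\mathrm{dR}}\geq\dim H_{\mathrm{sing}}$ by \cite{KP21}. Hence Theorem \ref{thm:collapse} shows that these three dimensions are equal when $p^3\nmid n$. This was proved in \cite{KS22} for $p=2$ and $n\equiv2\bmod4$.

Let $\NN_n$ be the ideal of classes in $H^*(BPU_n;k)$ that restrict to zero on every elementary abelian $p$-subgroup.

\begin{thm}\label{thm:detect}
Let $p$ be odd.
\begin{enumerate}
\item If $n=p^2m$, then the Poincar\'e series of $\NN_n$ is
\[\Delta(t)\big[(1+X)(1+\sigma^{-1}t^{-1})\,\Phi\,\Sigma_-\big]_+=t^{2p^3-2p^2+3}+\text{higher terms}.\]
\item $\NN_n\neq0$ for every $n$ divisible by $p^2$.
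\end{enumerate}
\end{thm}

Part (2) is the conjecture made in \cite{Fan25}. The class constructed there for $n=p^2$ has degree $2p^2(p-1)+3$, so by part (1) it spans the lowest nonzero group of $\NN_{p^2}$. We do not determine the ring structure of $H^*(BPU_n;\Zz)$, and the computation of the groups remains open when $p^3\mid n$.

The paper is arranged as follows. Section \ref{sec:SS} sets up the spectral sequence, and Section \ref{sec:Sp} collects what we need about symplectic invariants. In Section \ref{sec:operators} we find the Jordan forms of the operators $\Gamma_{p^j}$ on $\Lambda_n$, and in Section \ref{sec:Gysin} we construct cohomology classes. Section \ref{sec:local} computes the cohomology after one of two torsion classes $y_1,y_2$ has been inverted. Section \ref{sec:proof} recovers the torsion from these localizations and proves Theorems \ref{thm:main} and \ref{thm:collapse}. Theorem \ref{thm:detect} is proved in Section \ref{sec:detect}.

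\section{The Eilenberg--Moore spectral sequence for $BPU_n$}\label{sec:SS}

Let $\lambda$ be the coordinate on $\Ga$, and write the coaction on a $\Ga$-module as $f\mapsto\sum_i\Gamma_i(f)\lambda^i$. On symmetric polynomials the $\Gamma_i$ are the operators of \cite{Fan24b}, with $\Gamma_1=\nabla$. Our $\Ga$-modules are graded by a \emph{weight}, which is bounded below, and $\lambda$ and the $v_i$ have weight $1$. A class of weight $w$ in $H^s(\Ga,N)$ is said to have \emph{level} $s$, \emph{bidegree} $(s,w)$ and \emph{degree} $s+2w$.

Over $k$ the $\Gamma_i$ span the algebra $\bigotimes_{i\geq0}k[D_i]/(D_i^p)$, where $D_i=\Gamma_{p^i}$, and $H^*(\Ga,N)$ is $\mathrm{Ext}^*(k,N)$ over this algebra. By \cite[I.4]{Jan03},
\[\Aa:=H^*(\Ga,k)=\bigotimes_{i\geq0}k[y_{i+1}]\{1,x_i\}.\]
Here $x_i=[\lambda^{p^i}]$ has bidegree $(1,p^i)$, and for $i\geq1$ its Bockstein $y_i=\beta x_i$ has bidegree $(2,p^i)$. We have $x_i^2=0$ for $p$ odd and $x_i^2=y_{i+1}$ for $p=2$. Let $\Aa_j\subset\Aa$ be the product of the factors with $i<j$. To treat all primes together we put
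\[\xi_i=y_i\quad(p\text{ odd}),\qquad \xi_i=x_{i-1}\quad(p=2).\]

The tensor product of the periodic resolutions shows that $H^*(\Ga,N)$, as a module over $k[y_1,y_2,\dots]$, is the cohomology of a complex $N\otimes\Aa$. Its differential has one summand for each factor of $\Aa$, given up to nonzero scalars by
\begin{equation}\label{eq:small}
f\mapsto D_i(f)\,x_i,\qquad f\,x_i\mapsto D_i^{p-1}(f)\,y_{i+1}.
\end{equation}
In particular $H^*(\Ga,k[\lambda^{p^j}])=\Aa_j$. We write
\[E=E(n)=H^*(\Ga,\Lambda_n),\qquad H=H^*(BPU_n;k),\]
and $E^s$ for the part of $E$ of level $s$.

The space $BPU_n$ is the realization of the bar construction $(BS^1)^\bullet\times BU_n$, whose termwise integral cohomology is the cobar complex $C^*(\Ga,\Lambda_n^{\Zz})$. Take the canonical truncation in degrees $\leq2w$ of the integral cochains of each term, and let $W_w$ be the total complex. Truncation is lax symmetric monoidal, so
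\[\bC=\bigoplus_{w\geq0}W_w\otimes k\]
is a weight-graded $E_\infty$-algebra. The inclusions $W_{w-1}\subset W_w$ are multiplication by an element $\tau$. For a complex, a quotient by elements will mean the iterated mapping cone. Since the terms of the bar construction have torsion-free cohomology concentrated in even degrees, $\bC/\tau\simeq C^*(\Ga,\Lambda_n)$.

Let $\bH$ be the cohomology ring of $\bC$. As above, a class of degree $d$ and weight $w$ has level $s=d-2w$, so $\tau$ has bidegree $(-2,1)$. We have $\bH/(\tau-1)=H$ and an exact sequence
\begin{equation}\label{eq:couple}
\cdots\to\bH\xrightarrow{\ \tau\ }\bH\to E\xrightarrow{\ \partial\ }\bH\to\cdots,
\end{equation}
in which $\partial$ has bidegree $(3,-1)$. This exact couple gives \eqref{eq:EM}, which collapses if and only if $\partial=0$. Since $E$ vanishes in negative levels, each homogeneous class of $H$ comes from a unique class of $\bH$ of level $0$ or $1$, which we denote by the same symbol. In level $0$ the map $\bH\to E^0\subset\Lambda_n$ is restriction to $BU_n$. The Bockstein $\beta$ acts on $\bH$ and $E$ as a derivation of bidegree $(1,0)$.

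Let $x_0\in H^3$ be the pullback of the fundamental class of $K(\Zz,3)$, and let $x_i=P^{p^{i-1}}x_{i-1}$, where $P^a=Sq^{2a}$ if $p=2$. Steenrod operations commute with the cohomology suspension, so $x_i\in\bH$ maps to $x_i\in E$. We put $y_i=\beta x_i\in\bH$; in $H$ this is the reduction of the class called $y_{p,i-1}$ in \cite{Gu21,Fan24b}. The $y_i$ come from integral classes, so $\beta$ also acts on the localizations and cones formed from them.

Put $\nu=2w-ps$. Then $\nu(y_1)=0$ and $\nu(\tau)=2p+2$.

\begin{lem}\label{lem:Nak}
Consider a family of homogeneous elements of $\bH[y_1^{-1}]$. If its image spans $E[y_1^{-1}]$ in the range $\nu\leq c$, then it spans $\bH[y_1^{-1}]$ over $k[\tau]$ in this range. If its image is a basis of $E[y_1^{-1}]$, then it is a $k[\tau]$-basis of $\bH[y_1^{-1}]$.
\end{lem}

\begin{proof}
We have $\nu\geq2-p$ on $\Lambda_n\otimes\Aa$, and hence on $E$. By \eqref{eq:couple} and induction on the weight the same holds on $\bH$, and so on $\bH[y_1^{-1}]$. The first statement follows by induction on $\nu$. In the second, $\tau$ is injective on $\bH[y_1^{-1}]$ by \eqref{eq:couple}, which gives the linear independence.
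\end{proof}

\section{Some results on symplectic invariants}\label{sec:Sp}

An elementary abelian $p$-subgroup $A\subset PU_n$ carries an alternating form $\langle\,,\rangle$, given by commutators in $U_n$. Let $\ee\in H^1(BA;k)\otimes A$ be the tautological element. Put $\vv_0=\beta\ee$ for $p$ odd and $\vv_0=\ee$ for $p=2$, and let $\vv_i$ be obtained by raising the coordinates of $\vv_0$ to the power $p^i$. Under the identification of $H^3(BA;\Zz)=H^2(A;S^1)$ with the group of alternating forms, the class pulled back from $K(\Zz,3)$ is the commutator form. Applying Steenrod operations, we find that on $A$
\begin{equation}\label{eq:res}
\xi_i=\langle\vv_i,\vv_0\rangle,\qquad\text{and}\quad x_i=\langle\vv_i,\ee\rangle\ \text{ for $p$ odd}.
\end{equation}
Thus $\langle\vv_j,\vv_i\rangle=\xi_{j-i}^{p^i}$ for $j>i$, and the Pfaffian of the Gram matrix of $\vv_0,\dots,\vv_3$ is
\[\Pi=\xi_1^p\xi_3-\xi_2^{p+1}+\xi_1^{p^2+1}.\]

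Let $V_1\subset PU_p$ be generated by the cyclic permutation matrix and the diagonal matrix of the successive powers of $e^{2\pi i/p}$. Let $V_2=V_1\times V_1\subset PU_{p^2}$ be embedded by the tensor product. The forms on $V_1$ and $V_2$ are nondegenerate, and the normalizer of $V_2$ acts on it as $Sp=Sp_4(k)$. Let $S\subset H^*(BV_2;k)$ be the polynomial ring on the coordinates of $\vv_0$, and let
\[Q=H^*(BV_2;k)^{Sp}.\]
The Dickson invariants $\delta_i\in S$ are defined by $\vv_4=\sum_{i=1}^4\delta_i\vv_{4-i}$. They have degree $\epsilon(p^4-p^{4-i})$.

\begin{thm}[{Carlisle--Kropholler, see \cite[\S8.3]{Ben93}}]\label{thm:CK}
The ring $S^{Sp}$ is generated by $\xi_1,\xi_2,\xi_3,\delta_1,\delta_2$.
\end{thm}

On $V_2$ we have $\Pi=\pm\det(\vv_0,\dots,\vv_3)$ in a symplectic basis. This Moore determinant is a product of pairwise non-proportional linear forms, and $\delta_4=-\Pi^{p-1}$. Pairing the equation for $\vv_4$ with $\vv_0,\vv_1,\vv_2$ and eliminating $\delta_3$ gives
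\begin{equation}\label{eq:rel}
\begin{split}
\xi_3^p&=\delta_1\xi_2^p+\delta_2\xi_1^p+\Pi^{p-1}\xi_1,\\
\xi_4&=\delta_1\xi_3+\delta_2\xi_2+\xi_1^{1-p}\big(\delta_1\xi_1^{p^2}+\Pi^{p-1}\xi_2-\xi_2^{p^2}\big).
\end{split}
\end{equation}
Hence $S^{Sp}[\xi_1^{-1}]=k[\xi_1^{\pm1},\xi_2,\xi_3,\delta_1]$. These four generators are algebraically independent, since $S$ has dimension $4$.

For $p=2$ this describes $Q[y_1^{-1}]$. For $p$ odd put $\omega=\frac12\langle\ee,\ee\rangle\in Q$, so that $\beta\omega=x_0$. We have
\begin{equation}\label{eq:omega}
-\Pi\omega=y_1x_2x_3+y_2x_3x_1+y_3x_1x_2+x_0\big(y_1^{p^2}x_1-y_2^px_2+y_1^px_3\big).
\end{equation}
Indeed, by \eqref{eq:res} the right side is an alternating multilinear expression in $\vv_0,\dots,\vv_3$. Evaluating it on a symplectic basis shows that it is a scalar multiple of $\Pi\omega$, and applying $\beta$ determines the scalar.

The next lemma is proved by a determinant criterion of the kind used in \cite{HS07}.

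\begin{lem}\label{lem:forms}
For $p$ odd, $Q[y_1^{-1}]$ is free over $k[y_1^{\pm1},y_2,y_3,\delta_1]\otimes\bigwedge(x_0,x_1)$ with basis $1,x_2,x_3,\omega$.
\end{lem}

\begin{proof}
The ring $H^*(BV_2;k)$ is free of rank $16$ over $S$. With respect to its standard basis, the square-free monomials in $x_0,\dots,x_3$ have determinant $\pm\Pi^8$. By \eqref{eq:omega}, the $16$ products of $1,x_0,x_1,x_0x_1$ with $1,x_2,x_3,\omega$ have determinant $\pm y_1^4\Pi^4$. So an element of $Q$ is a unique linear combination of these products, with invariant coefficients in $S[(y_1\Pi)^{-1}]$. We must show that the coefficients have no pole along a linear factor $\ell$ of $\Pi$. Note that $\ell\nmid y_1$, since the form is nonzero on every hyperplane.

Choose a basis $e_1,\dots,e_4$ of $H^1(BV_2;k)$ with $\beta e_1=\ell$, such that a transvection $T\in Sp$ sends $e_2$ to $e_2+e_1$ and fixes $e_1,e_3,e_4$. Let $u$ be one of the four monomials in $e_3,e_4$, and let $f$ and $g$ be the coefficients of $e_2u$ and $e_1u$ in a $T$-invariant class. Then $f=g-Tg$ is divisible by $\ell$. Hence, over the discrete valuation ring $S_{(\ell)}$, all of $Q$ lies in a sublattice of colength $4$. Our $16$ products lie in this sublattice and their determinant has valuation $4$, so they are a basis of it.
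\end{proof}

\section{The operators $\Gamma_{p^j}$ on $\Lambda_n$}\label{sec:operators}

The two lemmas of this section hold for all $n$. Write $n=p^rm$, and let $\mathfrak a_n$ be the kernel of the equivariant map $\Lambda_n\to k[\lambda]$ that sends every $v_i$ to $\lambda$. Since $c_i\mapsto\binom ni\lambda^i$, we have $\Lambda_n/\mathfrak a_n=k[\lambda^{p^r}]$.

\begin{lem}\label{lem:bound}
Let $N$ be a finitely generated graded $\Lambda_n$-module with a compatible action of $\Ga$. Then $C^*(\Ga,N)/(y_1,\dots,y_r)$ has no cohomology in levels $>r$. The same is true of $\bC/(y_1,\dots,y_r)$.
\end{lem}

\begin{proof}
In a given weight we may replace $N$ by $N/\mathfrak a_n^jN$ with $j$ large. By the long exact sequences we may then assume that $N$ is a module over $k[\lambda^{p^r}]$. A nonzero element of lowest weight is invariant. It generates a free submodule, because $k[\lambda^{p^r}]$ has no nonzero proper translation-stable ideal. By induction we reduce to $N=k[\lambda^{p^r}]$. Its cohomology $\Aa_r$ is free over $k[y_1,\dots,y_r]$ on classes of level $\leq r$, which proves the first statement. The second follows from the case $N=\Lambda_n$ by induction on the weight, since $\tau$ lowers the level.
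\end{proof}

Let $q=p^j>1$ and $n=ql$. Let $\pi_q:\Lambda_n\to\Lambda_l$ be the equivariant ring map that substitutes for $v_1,\dots,v_n$ the variables $z_1,\dots,z_l$, each repeated $q$ times. Then $\pi_q(c_{aq})=c_a^q$, and $\pi_q(c_i)=0$ if $q\nmid i$. We write $R^{[q]}$ for the subring of $q$th powers in a commutative $k$-algebra $R$. The image of $\pi_q$ is $\Lambda_l^{[q]}$, on which $D_0,\dots,D_{j-1}$ vanish.

\begin{lem}\label{lem:Jordan}
As a module over $k[D_{j-1}]/(D_{j-1}^p)$, the ring $\Lambda_n$ is the direct sum of a free module and the trivial module $k[c_q^q,c_{2q}^q,\dots,c_{lq}^q]$. The map $\pi_q$ sends the latter isomorphically onto $\Lambda_l^{[q^2]}$.
\end{lem}

For $j=1$ there is a similar result of Elias and Qi \cite{EQ16} for the operator $\sum v_i^2\,\partial/\partial v_i$. The periodicity in the proof below is an analogue of the periodicity of symmetric powers for cyclic groups \cite{AF78}.

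\begin{proof}
Put $D=D_{j-1}$, and let $\alpha_q\subset\Ga$ be the subgroup scheme $\lambda^q=0$. In this proof, \emph{free} means free over $k[D]/(D^p)$. We have $\Gamma_i(c_e)=\binom{n-e+i}{i}c_{e-i}$. By Lucas' theorem, for $0\leq a<l$ the span of $c_{aq+1},\dots,c_{aq+q}$ is an $\alpha_q$-submodule, and $c_{aq+1+e}\mapsto(-z)^e$ identifies it with $U=k[z]/(z^q)$. Thus $\Lambda_n\cong\Sym(U)^{\otimes l}$ as an $\alpha_q$-module.

We claim that $\bigwedge^iU\otimes N$ is free for $0<i<q$ and any $\alpha_q$-module $N$. As a quotient of $U^{\otimes i}$, the space $\bigwedge^iU$ is an $\alpha_q$-equivariant $\Lambda_i$-module. The quotients of its finite $\mathfrak a_i$-adic filtration are modules over $\Lambda_i/\mathfrak a_i$, a ring which contains $u=\lambda^{q/p}$. On their tensor products with $N$ we have $Du-uD=1$. So $Df=0$ implies $D^{p-1}(u^{p-1}f)=-f$, and all Jordan blocks of $D$ have size $p$. This proves the claim.

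For $d>0$, tensor the exact Koszul complex
\[0\to\textstyle\bigwedge^qU\otimes\Sym^{d-q}U\to\cdots\to U\otimes\Sym^{d-1}U\to\Sym^dU\to0\]
with $N$. The module $\bigwedge^qU$ is trivial and the $q-1$ inner terms are free. Taking a syzygy replaces each Jordan block of size $a<p$ by one of size $p-a$, and either $q-1$ is even or $p=2$. Hence $\Sym^dU\otimes N$ and $\Sym^{d-q}U\otimes N$ have the same blocks of size less than $p$.

It follows that $\bigotimes_{a=1}^l\Sym^{d_a}U$ is free unless $q$ divides every $d_a$, and that in this case it is the sum of a free module and one block of size $1$. The monomial $\prod_ac_{aq}^{d_a}$ spans such a block: it is a $q$th power, so $D$ kills it, and $\pi_q$ splits it off.
\end{proof}

\section{Classes given by Gysin maps}\label{sec:Gysin}

Consider the equivariant $\Lambda_l$-linear map
\[\DD:k[z_1,\dots,z_l]\to\Lambda_l,\qquad \DD(h)=\sum_{g\in S_l}g\Big(h\Big/\prod_{a<b}(z_a-z_b)\Big).\]
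It is onto, since $\DD(z_1^{l-1}z_2^{l-2}\cdots z_{l-1})=1$. Let $I_l\subset E^0(l)$ be the image of the polynomials in the differences $z_a-z_b$. The source of $\DD$ has no higher $\Ga$-cohomology, so
\begin{equation}\label{eq:I}
E^0(l)/I_l\cong H^1(\Ga,\ker\DD),\qquad E^s(l)\cong H^{s+1}(\Ga,\ker\DD)\quad(s\geq1),
\end{equation}
compatibly with the action of $y_1$. For $l=m$, Lemma \ref{lem:bound} gives $I_m=E^0(m)$. Moreover $\Lambda_m=E^0(m)\otimes k[c_1/m]$, and $c_1/m$ transforms like $\lambda$. So $E^0(m)\cong\Lambda_m/(c_1)$ is a polynomial ring on generators of weights $2,\dots,m$.

Now let $n=ql$ with $q=p^j$ and $j\in\{1,2\}$. The decomposition $\Cc^n=\Cc^q\otimes\Cc^l$ gives a subgroup $G_j=V_j\times PT^l\subset PU_n$, where $PT^l$ is the diagonal torus $T^l$ modulo scalars. The ring $H^*(BG_j;k)$ is polynomial over $H^*(BV_j;k)$ on the classes $z_a-z_l$, $a<l$. Put $u_a=\prod_\chi(z_a+c_1(\chi))$, the product being over all characters of $V_j$. This is an additive polynomial in $z_a$, so $u_a-u_b\in H^*(BG_j;k)$.

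\begin{lem}\label{lem:Gysin}
For homogeneous $f\in I_l$ and $g\in H^*(BPU_q;k)$ there is a class $\gamma_j(g,f)\in H$ that restricts on $G_j$ to $g|_{V_j}\cdot f(u_1,\dots,u_l)$. The class $\gamma_j(f)=\gamma_j(1,f)$ is the reduction of an integral class, and $\pi_q$ sends its image in $\Lambda_n$ to $f^{q^2}$. The class $\gamma_1(f)$ is killed by a power of $\Pi$.
\end{lem}

\begin{proof}
Let $L=U_q^{\,l}/S^1$, and let $e_{ab}\in H^*(BL;\Zz)$ be the Euler class of the representation of $L$ on the linear maps from the $b$th copy of $\Cc^q$ to the $a$th. Since $\mathrm{End}(\Cc^q)$ is the regular representation of $V_j$, the class $e_{ab}$ restricts to $u_a-u_b$. Pull $g$ back by the first projection $L\to PU_q$. Write $f=\DD(h)$ with $h$ a polynomial in the differences, and substitute $e_{ab}$ for $z_a-z_b$ in $h$. We define $\gamma_j(g,f)$ as the image of $g\cdot h(e_{ab})$ under the Gysin map of $BL\to BPU_n$.

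The cohomology of $BG_j$ injects into that of its $p$-torsion subgroup. This subgroup has exactly $l!$ fixed points on $PU_n/L$, namely the orderings of the subspaces $\Cc^q\otimes\Cc_a$, because these are pairwise non-isomorphic irreducible representations of its preimage in $U_n$. The tangent Euler class is $\prod_{a<b}e_{ab}$. The fixed point formula for the Gysin map now gives the stated restriction. Restricting further to $T^l$ replaces $u_a$ by $z_a^{q^2}$, which gives the statement about $\pi_q$.

Let $j=1$. On an elementary abelian subgroup of $PU_p$ the commutator form has rank at most $2$, so the Pfaffian $\Pi$ vanishes there. By Quillen's theorem \cite{Qui71}, $\Pi$ is nilpotent in $H^*(BPU_p;k)$. The map $BL\to K(\Zz,3)$ factors through $BPU_p$, and the last statement follows from the projection formula.
\end{proof}

For $n=p^rm$ with $r\in\{1,2\}$ we put
\[B=E^0(m)^{[p^{2r}]}.\]
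This is a polynomial ring in level $0$ with Poincar\'e series $b_m(t^{p^{2r}})$. We map it to $\bH$ by sending $b^{p^{2r}}$ to $\gamma_r(b)$ for each polynomial generator $b$ of $E^0(m)$. Restriction to $G_r$ identifies $B$ with the ring of translation-invariant symmetric polynomials in $u_1,\dots,u_m$.

Let $n=p^2m$. Up to sign, $\delta_1$ and $\delta_2$ are Chern classes (for $p=2$, Stiefel--Whitney classes) of the regular representation of $V_2$. So they extend to $BPU_{p^2}$ by means of the conjugation representation, as in \cite{Gu23}. Applying $\gamma_2(-,1)$ we obtain classes $\delta_1,\delta_2\in\bH$ of level $0$ that restrict to $\delta_1,\delta_2$ on $G_2$.

\begin{lem}\label{lem:image}
For $n=p^2m$, the restriction to $G_2$ maps $H$ into $Q\otimes B$.
\end{lem}

\begin{proof}
A block diagonal matrix with a lift of an element of $V_2$ in the $a$th block, and the identity in the others, normalizes $G_2$. It acts trivially on $H^*(BV_2;k)$ and replaces $z_a$ by $z_a+c_1(\chi)$, and every $\chi$ arises in this way. The invariants of these substitutions are the polynomials in the $u_a-u_b$ over $H^*(BV_2;k)$. Taking invariants under $S_m$ and under the normalizer of $V_2$ gives $Q\otimes B$.
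\end{proof}

\section{The localizations at $y_1$ and $y_2$}\label{sec:local}

\begin{prop}\label{prop:top}
\begin{enumerate}
\item For $n=pm$, the map $\Aa_2[y_1^{-1}]\otimes B\to E[y_1^{-1}]$ is an isomorphism.
\item For $n=p^2m$, multiplication by $y_1$ is injective on $E[y_2^{-1}]$, and the map $(\Aa_4/y_1)[y_2^{-1}]\otimes B\to E[y_2^{-1}]/y_1$ is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
Write $n=qm$ with $q=p^r$, and consider the complex
\[\Lambda_n\otimes\big(\Aa/(y_1,\dots,y_{r-1})\big)[y_r^{-1}]\]
given by \eqref{eq:small}. It is finite-dimensional in each bidegree. Filter it so that the first differential is the summand with $i=r-1$. By Lemma \ref{lem:Jordan}, $\pi_q$ identifies the next page with the corresponding complex for $\Lambda_m^{[q^2]}\cong B\otimes k[\lambda^{q^2}]$. The cohomology of that complex is
\[B\otimes\big(\Aa_{2r}/(y_1,\dots,y_{r-1})\big)[y_r^{-1}].\]
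The generators of $B$ are images under $\pi_q$ of invariants in $\Lambda_n$, by Lemma \ref{lem:Gysin}. So all these classes come from $E[y_r^{-1}]$, and the spectral sequence stops. For $r=1$ this is (1). For $r=2$, the long exact sequence for multiplication by $y_1$ gives (2).
\end{proof}

The proof works equally well for any other choice of invariants lifting the generators of $B$ along $\pi_q$. The same applies to the next corollary.

\begin{cor}\label{cor:pm}
Let $n=pm$. The map $E\to E[y_1^{-1}]$ has kernel $I_{pm}$, and its image is the part of level $\geq0$. Thus $E/I_{pm}=B[\xi_1,\xi_2/\xi_1]$ for $p=2$, and for $p$ odd $E/I_{pm}$ is free over this ring on $1,x_0,x_1,x_0x_1/y_1$. The Poincar\'e series of $I_{pm}$ is
\[b_{pm}(t)-b_m(t^{p^2})/(1-t^{2p^2-2p}).\]
The spectral sequence \eqref{eq:EM} collapses.
\end{cor}

\begin{proof}
For any $N$ as in Lemma \ref{lem:bound}, the map $y_1:H^s(\Ga,N)\to H^{s+2}(\Ga,N)$ is onto for $s\geq0$ and injective for $s\geq1$. The case $N=\Lambda_n$ determines the image. The case $N=\ker\DD$ and \eqref{eq:I} determine the kernel.

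In each weight the normalized integral cobar complex is free of finite rank, and its rational cohomology lies in level $0$. Hence $\sum(-1)^s\dim E^s_w\,t^{2w}=b_{pm}(t)$. The contribution of $E/I_{pm}$ to this sum is $b_m(t^{p^2})/(1-t^{2p^2-2p})$, which gives the series of $I_{pm}$.

By Lemma \ref{lem:Nak} and Proposition \ref{prop:top}, $\bH[y_1^{-1}]$ has no $\tau$-torsion. By Lemma \ref{lem:bound}, $\bH$ embeds in it in positive levels. So $\partial=0$.
\end{proof}

For the rest of this section $n=p^2m$. Lemma \ref{lem:image} gives a ring map, commuting with $\beta$,
\[\rho:\bH[y_1^{-1}]\to(Q\otimes B)[y_1^{-1},\tau^{\pm1}],\qquad \rho(h)=h|_{G_2}\,\tau^{w}\quad\text{for $h$ of weight $w$}.\]
We keep the symbols $x_i,y_i,\xi_i,\delta_i,B$ for their images under $\rho$. For $p$ odd we write $\omega$ for $\omega\tau^p$, so that $\omega$ has bidegree $(2-2p,p)$. The formula for $\Pi$ and the relations \eqref{eq:rel} and \eqref{eq:omega} are made homogeneous by multiplying their terms of higher level by powers of $\tau$. Modulo $\tau$ they become
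\begin{equation}\label{eq:lead}
\begin{gathered}
\Pi=\xi_1^p\xi_3-\xi_2^{p+1},\qquad \xi_3^p=\delta_1\xi_2^p+\delta_2\xi_1^p,\qquad \xi_4=\delta_1\xi_3+\delta_2\xi_2,\\
-\Pi\omega=y_1x_2x_3+y_2x_3x_1+y_3x_1x_2.
\end{gathered}
\end{equation}
Put $\bR=\Aa_2[y_1^{-1}]\otimes B[\tau,\xi_3,\delta_1]$. By Section \ref{sec:Sp} it embeds in the target of $\rho$. The following is the main step of the computation.

\begin{prop}\label{prop:y1}
The ring $\bH[y_1^{-1}]$ is free over $k[\tau]$. The kernel $\bK$ and the image $\bS$ of $\rho$ are as follows.
\begin{enumerate}
\item $\bK$ is free over $\Aa_2[y_1^{-1},\tau]$ on the classes $\gamma_1(f)$, where $f$ runs through a homogeneous basis of $I_{pm}$. Each element of $\bK$ is killed by a power of $\Pi$.
\item $\bS=\bR$ for $p=2$. For $p$ odd, $\bS$ is free over $\bR$ on $1,x_2,x_3,\omega$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a spectral sequence for $E[y_1^{-1}]$.} We invert $y_1$ in the multiplicative Hochschild--Serre spectral sequence
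\[H^*\big(\Ga/\alpha_p,H^*(\alpha_p,\Lambda_n)\big)\Longrightarrow E.\]
On the $a$th column we have $\nu\geq pa+2-p$, so the localized spectral sequence still converges. By Lemma \ref{lem:Jordan}, $\pi_p$ identifies $H^*(\alpha_p,\Lambda_n)[y_1^{-1}]$ with $\Aa_1[y_1^{-1}]\otimes\Lambda_{pm}^{[p^2]}$, as an algebra with an action of $\Ga/\alpha_p$. On this algebra $D_1$ vanishes, and $D_{i+2}$ acts on $\Lambda_{pm}^{[p^2]}$ as $D_i$ acts on $\Lambda_{pm}$. So the second page is
\begin{equation}\label{eq:HS}
\Aa_2[y_1^{-1}]\otimes E(pm)',
\end{equation}
where a prime means that all weights are multiplied by $p^2$. The classes $x_{i+2},y_{i+2}\in E$ are represented by $x_i',y_i'$. An invariant $f\in E^0$ has $\pi_p(f)=g^{p^2}$ for some $g\in E^0(pm)$, and it is represented by $g'$.

In particular $\gamma_1(f)$ is represented by $f'$. For a generator $b$ of $E^0(m)$, the class $\gamma_2(b)$ is represented by some $g'$ with $\pi_p(g)=b^{p^2}$, since $\pi_p\pi_p=\pi_{p^2}$. We use these $g$ as the lifts in Corollary \ref{cor:pm}.

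Let $g'$ represent $\delta_1$. We claim that $g\notin I_{pm}$. Otherwise $\delta_1$ and $\gamma_1(g)$ would have the same restriction to $1\otimes T^{pm}\subset U_n$. This torus contains a lift of a subgroup of order $p$ of $V_2$, and $\delta_1$ is nonzero on that subgroup. But $\gamma_1(g)$ vanishes on $V_2$, because it is killed by a power of $\Pi$. This proves the claim. In the bidegree of $g$, the ring $E(pm)/I_{pm}$ is spanned by $\xi_2/\xi_1$. So $g$ is a nonzero multiple of $\xi_2/\xi_1$ modulo $I_{pm}$.

For $p$ odd, choose $c\in E^0(pm)$ with $y_1c=x_0x_1$, and put $\zeta=c'$, of bidegree $(0,p^2)$. By Corollary \ref{cor:pm}, the page \eqref{eq:HS} is the direct sum of
\begin{enumerate}
\item[(i)] the free $\Aa_2[y_1^{-1}]$-module on the classes $\gamma_1(f)$, and
\item[(ii)] the free $\bR/\tau$-module on $1$ if $p=2$, and on $1,x_2,x_3,\zeta$ if $p$ is odd.
\end{enumerate}
All the generators named here, except perhaps $\zeta$, come from $\bH[y_1^{-1}]$.

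\emph{Step 2: the class $\zeta$ lifts.} Let $p$ be odd, and suppose that $d$ is the first nonzero differential on \eqref{eq:HS}. Since $y_3\zeta=x_2x_3$, the class $d\zeta$ is killed by $y_3$, so it lies in the summand (i). There $\nu\geq2p^2+2-p$, because $I_{pm}$ lies in positive weights. But $\nu(d\zeta)=2p^2-p$. Thus $d\zeta=0$ and $d=0$. So the spectral sequence collapses, and $\zeta$ lifts to $E[y_1^{-1}]$.

Next, $\nu(\partial\zeta)=2p^2-3p-2$. Every monomial basis element in (i) and (ii) that is not a monomial in $x_0,x_1,y_1^{\pm1}$ has $\nu\geq\nu(x_0y_2)=2p^2-3p+2$. By Lemma \ref{lem:Nak}, $\partial\zeta$ is a polynomial in $\tau,x_0,x_1,y_1^{\pm1}$. It is killed by $\tau$, and $\rho$ is injective on such polynomials, so $\partial\zeta=0$. We fix a lift $\zeta\in\bH[y_1^{-1}]$.

\emph{Step 3: the kernel of $\rho$.} For every $p$, Lemma \ref{lem:Nak} now shows that the monomials in (i) and (ii) form a $k[\tau]$-basis of $\bH[y_1^{-1}]$. Those in (i) are killed by powers of $\Pi$, by Lemma \ref{lem:Gysin} and the absence of $\tau$-torsion. Hence they are killed by $\rho$. For $p=2$ this finishes the proof. For $p$ odd, $\bS$ is spanned over the domain $\bR_0=B[\tau,y_1^{\pm1},y_2,y_3,\delta_1]$ by the $16$ products of $1,x_0,x_1,x_0x_1$ with $1,x_2,x_3,\rho(\zeta)$. It contains the $16$ square-free monomials in $x_0,\dots,x_3$, which are linearly independent. So the spanning set is a basis. This proves (1).

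\emph{Step 4: replacing $\zeta$ by $\omega$.} Let $p$ be odd and $F=\bR\{1,x_2,x_3\}$. By Step 3 and Lemma \ref{lem:forms} there are $\alpha\in\bR$ and $u\in\bR[\tau^{-1}]$ with
\[x_2x_3\equiv\alpha\,\rho(\zeta)\bmod F,\qquad \rho(\zeta)\equiv u\,\omega\bmod F[\tau^{-1}].\]
Then \eqref{eq:omega} gives $\Pi=-y_1\alpha u$. The monomial $y_3$ has coefficient $1$ in $\alpha$, because $x_2x_3=y_3\zeta$ in \eqref{eq:HS}. Setting $x_0=x_1=0$ we obtain $\Pi=-y_1\alpha_0u_0$ in $\bR_0[\tau^{-1}]$.

Now $\Pi$ has degree $1$ in $y_3$, with the unit $y_1^p$ as its leading coefficient. So $u_0$ does not involve $y_3$, and the leading coefficient of $\alpha_0$ is a unit. Units are scalar multiples of monomials, so this coefficient is $1$, and $u_0=-y_1^{p-1}$. Hence $u$ is invertible and $\omega\in\bS[\tau^{-1}]$. Since $\Pi\omega\in\bS$ and $\Pi$ is not a zero divisor on the free $\bR_0/\tau$-module $\bS/\tau$, we get $\omega\in\bS$. Therefore $u^{-1}\in\bR$. It is a unit of $\bR$, being congruent to $-y_1^{1-p}$ modulo $(x_0,x_1)$. So $\omega$ can replace $\rho(\zeta)$ in the basis.
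\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:collapse}}\label{sec:proof}

Unless stated otherwise, $n=p^2m$ in this section. We recover the positive levels of $\bH$ and $E$ from the two localizations, in the same way that Tate cohomology of a finite group is obtained by \v Cech localization \cite{Gre95}. Let $\widehat{\bC}$ be the fibre of
\[\bC[y_1^{-1}]\to\mathrm{cone}\big(\bC\to\bC[y_1^{-1}]\big)[y_2^{-1}],\]
and let $\bT$ be the cohomology of the target. Write $\widehat\bH$ and $\widehat E$ for the cohomology of $\widehat\bC$ and $\widehat\bC/\tau$. For a $k[y_1,y_2]$-module $N$ put
\[T(N)=\mathrm{coker}\big(N[y_2^{-1}]\to N[(y_1y_2)^{-1}]\big).\]
Since $y_1$ is injective on $E[y_2^{-1}]$, we have exact sequences
\begin{equation}\label{eq:Cousin}
\begin{gathered}
\cdots\to\bT\to\widehat\bH\to\bH[y_1^{-1}]\to\bT\to\cdots,\\
\cdots\to T(E)\to\widehat E\to E[y_1^{-1}]\to T(E)\to\cdots,
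\end{gathered}
\end{equation}
and a map from the first to the second. The maps to $\widehat\bH$ and $\widehat E$ raise the level by $1$. The map $\bT\to T(E)$ is onto, because $\bH[y_1^{-1}]\to E[y_1^{-1}]$ is onto.

\begin{lem}\label{lem:Tate}
The maps $\bH\to\widehat\bH$ and $E\to\widehat E$ are bijective in levels $\geq1$ and surjective in level $0$.
\end{lem}

\begin{proof}
The cone of $\bC\to\widehat\bC$ is a filtered colimit of iterated extensions of the complexes $y_1^{-a}y_2^{-b}\cdot\bC/(y_1,y_2)$, $a,b\geq1$, each with its level raised by $1$. By Lemma \ref{lem:bound}, its cohomology lies in levels $\leq2-4+1=-1$. The same argument applies to $\bC/\tau$.
\end{proof}

Put $K=\bK/\tau$ and $\bar S=\bS/\tau$. By Proposition \ref{prop:y1} there is an exact sequence
\[0\to K\to E[y_1^{-1}]\to\bar S\to0\]
compatible with $\beta$. Let $P=B[\delta_1,\delta_2]$. This ring lies in level $0$ and has Poincar\'e series $\Delta(t)$. Let $\bG\subset\bH[y_1^{-1}]$ be the kernel of the map to $\bT$. It is the subring of those $h$ for which some $y_2^ah$ comes from $\bH$. In the series below, an element of level $s$ and degree $d$ is counted by $\sigma^st^d$. Thus $x_0$, $y_i$ and $\omega$ are counted by $X$, $Y_i$ and $\Omega$.

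\begin{lem}\label{lem:M}
There is a $\beta$-stable $P[\xi_1,\xi_2,\xi_3]$-submodule $M=M'\oplus x_0M'$ of $\bar S$ with the following properties.
\begin{enumerate}
\item As a complex of $P[y_1,y_2]$-modules, $(M',\beta)$ is the direct sum of the Koszul complex on $y_1,y_2$ and a contractible complex of finitely generated free modules. The cycles of the latter have a basis with generating series $\Phi$. Multiplication by $x_0$ is injective on $M'$.
\item $M[y_1^{-1}]=\bar S$, and $(\Aa_4\otimes B)[\Pi^{-1}]$ maps isomorphically onto $M[\Pi^{-1}]$.
\item Every homogeneous element of $M$ of level $\geq0$ is the image of an element of $\bG$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:lead}, $\bar S$ contains the ring
\[R=P[\xi_1,\xi_2,\xi_3]/(\xi_3^p-\delta_1\xi_2^p-\delta_2\xi_1^p),\]
which is free over $P[\xi_1,\xi_2]$ on $1,\xi_3,\dots,\xi_3^{p-1}$. The equations for $\xi_3^p$ and $\xi_4$ in \eqref{eq:lead} are linear in $\delta_1,\delta_2$, with determinant $\pm\Pi$. So $B[\xi_1,\dots,\xi_4,\Pi^{-1}]\to R[\Pi^{-1}]$ is onto, and it is an isomorphism because the two domains have the same dimension. The Bockstein vanishes on $P$. For $p=2$ this uses $Sq^1\delta_1=Sq^1\delta_2=0$, which holds since there are no nonzero Dickson invariants of degree $9$ or $13$.

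For $p=2$ take $M=R$ and $M'=P[y_1,y_2]\{1,x_1,x_2,x_1x_2\}$. This $M'$ is the Koszul complex, and all of $R$ comes from $\bH$, so (1)--(3) hold.

Let $p$ be odd. In $\bS$ we can write \eqref{eq:omega} as $\sum_{i=1}^3y_ia_i=0$, and the first relation of \eqref{eq:rel} as $\sum_{i=1}^3y_ig_i=0$. Here $a_i$ and $g_i$ are polynomials in $\omega$ and classes from $\bH$, and modulo $\tau$
\begin{gather*}
a_1=x_2x_3,\qquad a_2=x_3x_1-y_2^p\omega,\qquad a_3=x_1x_2+y_1^p\omega,\\
g_1=-\delta_2y_1^{p-1},\qquad g_2=-\delta_1y_2^{p-1},\qquad g_3=y_3^{p-1}.
\end{gather*}
Define elements of $\bS$ by
\[\theta=(g_2a_3-g_3a_2)/y_1,\qquad \eta=x_1\omega/y_1.\]
The two relations give $y_2\theta=g_3a_1-g_1a_3$. In $\bar S$ put
\[M'=R\oplus R\{x_1,x_2,x_3\}\oplus R\{a_1,a_2,a_3,\theta\}\oplus R\omega\oplus R\eta.\]
By Proposition \ref{prop:y1}, $\bar S$ is free over $R[y_1^{-1}]\otimes\bigwedge(x_0)$ on $1,x_1,x_2,x_3,a_2,a_3,\omega,\eta$. Hence the sums are direct and $M[y_1^{-1}]=\bar S$. By \eqref{eq:lead} we have $\Pi x_i\omega=-y_ix_1x_2x_3$ in $\bar S$ for $i=1,2,3$. Therefore
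\begin{equation}\label{eq:eta}
\Pi\eta=-x_1x_2x_3,\qquad y_i\eta=x_i\omega.
\end{equation}
It follows that $M[\Pi^{-1}]$ is free over $R[\Pi^{-1}]$ on the square-free monomials in $x_0,\dots,x_3$. This proves (2).

In $\bS$ we have $\beta\omega=\tau^{p-1}x_0$. So in $\bar S$ we have $\beta\omega=0$ and $\beta\eta=\omega$, and $R\eta\to R\omega$ is contractible. The elements $\beta a_i$ are the three Koszul syzygies of $y_1,y_2,y_3$, and $\beta\theta=\sum g_ix_i$. Since $R=P[y_1,y_2,y_3]/(\sum g_iy_i)$, these four elements generate
\[Z=\ker\big(\beta:R\{x_1,x_2,x_3\}\to R\big).\]
Also $\beta$ is injective on $R[y_1^{-1}]\{a_2,a_3\}$. We obtain an exact sequence
\[0\to R\{a_1,a_2,a_3,\theta\}\xrightarrow{\beta}R\{x_1,x_2,x_3\}\xrightarrow{\beta}R\to P\to0.\]
The module $P$ has projective dimension $2$ over $P[y_1,y_2]$, so this is a graded free resolution over that ring. It is therefore the sum of the Koszul complex and a contractible free complex. The cycles of $M'$ are $R\oplus R\omega\oplus Z$. By the exact sequence, they have a basis with generating series
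\[
\Big(1+\Omega+\frac{Y_1+Y_2+Y_3-1}{\sigma t}\Big)\sum_{j=0}^{p-1}Y_3^j+\frac{(1-Y_1)(1-Y_2)}{\sigma t}=1+\frac{Y_1Y_2}{\sigma t}+\Phi.
\]
The first two terms on the right count the cycles of the Koszul complex. This proves (1).

On $\bT$ the element $y_1$ is locally nilpotent and $y_2$ is invertible, so $\Pi$ is invertible. Hence $h\in\bG$ whenever $\Pi h\in\bG$ or $y_2h\in\bG$. In particular $\bK\subset\bG$. It follows from \eqref{eq:omega} that $\omega\in\rho(\bG)$, and then from the formula for $y_2\theta$ that $\theta\in\rho(\bG)$. By \eqref{eq:eta}, $M$ is spanned by images of elements of $\bG$ together with $P\{\eta,x_0\eta\}$. The latter lies in the negative levels $1-2p$ and $2-2p$. This proves (3).
\end{proof}

Let $\widetilde M$ be the preimage of $M$ in $E[y_1^{-1}]$. Let $M^-$ be the module
\[M[(y_1y_2)^{-1}]\big/\big(M[y_1^{-1}]+M[y_2^{-1}]\big)\]
with its levels raised by $1$. Each element of a $k[y_1,y_2]$-basis of $M$ contributes its monomial times $\Sigma_+$ to the series of $M$, and its monomial times $\Sigma_-$ to that of $M^-$.

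\begin{prop}\label{prop:E}
There are exact sequences, compatible with $\beta$ up to sign,
\[0\to M^-\to\widehat E\to\widetilde M\to0,\qquad 0\to K\to\widetilde M\to M\to0.\]
Moreover $\partial=0$ in \eqref{eq:couple}.
\end{prop}

\begin{proof}
Put $A=\Aa_4\otimes B$. The element $\Pi$ acts invertibly on $T(A)$, $T(E)$ and $T(M)$, and $K[\Pi^{-1}]=0$. So all three are quotients of $\bar S[(y_2\Pi)^{-1}]$. They are the same quotient: $T(A)=T(M)$ by Lemma \ref{lem:M}(2), and $T(A)\to T(E)$ is an isomorphism by Proposition \ref{prop:top}(2). Thus the map $E[y_1^{-1}]\to T(E)$ is the composite
\[E[y_1^{-1}]\twoheadrightarrow M[y_1^{-1}]\to T(M).\]
Since $M$ is free over $k[y_1,y_2]$, the second map has kernel $M$, and its cokernel is $M^-$ before the shift in level. Now \eqref{eq:Cousin} gives the exact sequences.

For every $p$ we have $\bK\subset\bG$, since $\Pi$ is invertible on $\bT$. So by Lemma \ref{lem:M}(3), every element of $\widetilde M$ of level $\geq0$ comes from $\bG$. As $\bT\to T(E)$ is onto, $\widehat\bH\to\widehat E$ is onto in levels $\geq0$. Hence for $e\in E$ the class $\partial e$ maps to zero in $\widehat\bH$. It has level at least $3$, so it is zero by Lemma \ref{lem:Tate}.
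\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:collapse}]
The collapse follows from Lemma \ref{lem:bound} if $p\nmid n$, from Corollary \ref{cor:pm} if $n=pm$, and from Proposition \ref{prop:E} if $n=p^2m$.

We compare the two graded groups in the theorem. They have the same ranks, and the corresponding mod $p$ cohomology groups $H$ and $E$ have the same dimensions. By the universal coefficient theorem, they have the same number of finite cyclic summands in each degree. The torsion of both is killed by $n$. On the algebraic side this holds because multiplication by $n$ on $\Lambda_n^{\Zz}$ factors, by the trace, through the acyclic module
\[\Zz[v_1,\dots,v_n]^{S_{n-1}}=\Zz[v_1-v_n,\dots,v_{n-1}-v_n]^{S_{n-1}}\otimes\Zz[v_n].\]
This settles the case $p^2\nmid n$.

Let $n=p^2m$. We compute the Bockstein homology of $E$. The complex $(K,\beta)$ is acyclic, since $\beta(x_1/y_1)=1$. By Lemma \ref{lem:M}(1), $H(M,\beta)=P\{1,x_0\}$, and $M^-$ is the sum of a contractible complex and a complex in levels $\leq0$. Proposition \ref{prop:E} and Lemma \ref{lem:Tate} give
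\begin{equation}\label{eq:Bock}
H^1(E,\beta)\cong x_0P,\qquad H^s(E,\beta)=0\quad(s\geq2).
\end{equation}
By the collapse, $(E,\beta)$ is the associated graded complex of $(H,\beta)$ for the weight filtration, which is finite in each degree. In the resulting spectral sequence from $H(E,\beta)$ to $H(H,\beta)$, the differentials raise the level by at least $3$. They vanish by \eqref{eq:Bock}. Hence $\beta$ has the same rank on $E$ and on $H$ in each degree. So the two groups have the same number of summands $\Zz/p$ in each degree, and their other finite cyclic summands are $\Zz/p^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:collapse} we may compute with $H^*(\Ga,\Lambda_n^{\Zz})_{(p)}$, whose torsion subgroup is its part of positive level. By \eqref{eq:Bock}, the summands $\Zz/p^2$ all have level $1$ and are counted by $x_0P$. This gives $\sum\mu_d'\,t^d=t^3\Delta(t)$. It also follows from \eqref{eq:Bock} that the cyclic summands of level $s\geq1$ are counted by the $\beta$-cycles in $E^s=\widehat E^s$.

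Neither $K$ nor $M^-$ has Bockstein homology in positive levels. So by Proposition \ref{prop:E} we may count the cycles of positive level in $K$, $M$ and $M^-$ separately.

The cycles of $K$ form the free $k[y_1^{\pm1},y_2]\{1,x_0\}$-module on the classes $\gamma_1(f)$. By Corollary \ref{cor:pm}, these classes have generating series $\iota(t)$. The part of $k[y_1^{\pm1},y_2]\{1,x_0\}$ of positive level is $k[y_1,y_2/y_1]\{x_0,y_1\}$, which has series $\phi(t)$. So $K$ contributes $\phi(t)\iota(t)$.

The Koszul summand in Lemma \ref{lem:M}(1) contributes nothing to $M^-$ in positive levels. To $M$ it contributes
\[\Delta(t)\Big[(1+X)\Big(1+\frac{Y_1Y_2}{\sigma t}\Big)\Sigma_+\Big]_+=\Delta(t)\left(\frac{(1+t^3)(1+t^{2p^2+2p+3})}{(1-t^{2p+2})(1-t^{2p^2+2})}-1\right).\]
The contractible summand contributes $\Delta(t)[(1+X)\Phi\Sigma_+]_+$ to $M$ and $\Delta(t)[(1+X)\Phi\Sigma_-]_+$ to $M^-$. The sum of these series is the one in the theorem.
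\end{proof}

For $n=pm$, the count that we made for $K$ applies to $E[y_1^{-1}]=\Aa_2[y_1^{-1}]\otimes B$. It gives the series $\phi(t)b_m(t^{p^2})$ stated in the introduction.

\section{Proof of Theorem \ref{thm:detect}}\label{sec:detect}

Let $p$ be odd, and first let $n=p^2m$. Since $\tau$ is injective on $\bH$, the levels define a decreasing filtration $F^s$ of $H$ with associated graded ring $E$. The ideal $F^1$ is the kernel of the restriction to $BU_n$. Equivalently, it consists of the classes that vanish on the $p$-torsion subgroup of $PT^n$.

\begin{lem}\label{lem:N}
The ideal $\NN_n$ consists of the classes in $F^1$ that are killed by a power of $y_1$.
\end{lem}

\begin{proof}
An elementary abelian subgroup with zero commutator form is conjugate into $PT^n$. On any other, $y_1$ is not a zero divisor, by \eqref{eq:res}. So the classes described lie in $\NN_n$.

Conversely, a class in $\NN_n$ lies in $F^1$ and vanishes on $G_1$ and $G_2$. Its image in $\bH[y_1^{-1}]$ therefore lies in $\bK$. The ring $\Aa_2$ injects into $H^*(BV_1;k)$, because there $y_1$ and $y_2$ are algebraically independent and $x_0x_1\neq0$. The restrictions $f(u_1,\dots,u_{pm})$ of the basis elements $\gamma_1(f)$ of $\bK$ are linearly independent over $H^*(BV_1;k)$. So a homogeneous element of $\bK$ that vanishes on $G_1$ is zero.
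\end{proof}

By Lemma \ref{lem:N} and Proposition \ref{prop:E}, the associated graded of $\NN_n$ is contained in the part of $M^-$ of positive level. Conversely, an element of $M^-$ of positive level comes from $T(E)$, and so from $\bT$. By \eqref{eq:Cousin} and Lemma \ref{lem:Tate}, it lifts to an element of $\bH$ that is killed by a power of $y_1$. Hence the inclusion is an equality. By Lemma \ref{lem:M}(1), the Poincar\'e series of $\NN_n$ is
\[\Delta(t)\big[(1+X)(1+\sigma^{-1}t^{-1})\,\Phi\,\Sigma_-\big]_+.\]

The terms of $\Phi$ in which $Y_3$ has exponent at most $1$ contribute only $XY_3/Y_2$ and $XY_3/Y_1$ to the bracket. A contribution from a term with exponent $j\geq2$ involves at most $j+1$ factors $Y_1^{-1}$ or $Y_2^{-1}$, so its degree exceeds $2jp^3-2(j+1)p^2\geq4p^3-6p^2$. The lowest term is therefore $XY_3/Y_2$, of degree $2p^3-2p^2+3$. This proves part (1).

Part (2) follows from part (1) and the next lemma, by induction on the power of $p$ in $n$.

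\begin{lem}
If $\NN_l\neq0$, then $\NN_{pl}\neq0$.
\end{lem}

\begin{proof}
We use Lannes' functor $T_A$ for an elementary abelian $p$-group $A$ \cite{Lan92}. It is exact, and for a compact Lie group $G$ there is a natural isomorphism
\[T_AH^*(BG;k)\cong\prod_{\varphi}H^*(BC_G(\varphi);k),\]
where $\varphi$ runs over the conjugacy classes of homomorphisms $A\to G$ and $C_G(\varphi)$ is the centralizer of the image.

Suppose that $\NN_{pl}=0$. Then $H^*(BPU_{pl};k)$ embeds in a finite product of cohomology rings of elementary abelian subgroups. Apply $T_{V_1}$ to this embedding, and take the factor of the inclusion $V_1\subset PU_{pl}$ given by $\Cc^{pl}=\Cc^p\otimes\Cc^l$. We find that the cohomology of the centralizer of $V_1$ is detected by its elementary abelian subgroups. This centralizer is $V_1\times PU_l$. A nonzero class in $\NN_l$ would pull back to a nonzero undetected class on this product, so $\NN_l=0$.
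\end{proof}

\end{document}
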